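# Exact threshold for stationary entanglement between a pumped quantum dot and a lossy cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the entanglement between an incoherently pumped quantum dot and a lossy cavity mode survives at long times. For every pumping rate $P$ and leakage rate $\kappa$ there is a single critical coupling $g_c(P,\kappa)$. For $g<g_c$ the stationary state has negative partial transpose. For $g\ge g_c$ it is separable, and we construct its decomposition into product states. The model therefore has no stationary bound entanglement, although its symmetry allows it. We characterize $g_c$ by a convergent recurrence, bound it within a factor $3^{1/4}$ for all rates, and find its exact limits at weak and strong pumping. The proofs use no truncation of the Fock space. They settle the long-time entanglement of every initial state, including the three-photon state.

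## 1. Introduction

A two-level emitter, pumped incoherently and coupled to one damped mode, is the basic model of a quantum dot in a microcavity and of the one-atom laser [1]. López Carreño, Restrepo Cuartas and Vinck Posada [2] studied it numerically, starting from a superposition of the vacuum and three photons. They observed sudden death of entanglement, and a negativity that settles to a value depending on the rates. They did not determine when that value is zero, or whether a zero value means separability.

The stationary state itself has been studied in detail. Its moments are given by continued fractions [3,4], and Kilin and Mikhalychev obtained its populations from a backward recurrence [5]. Less is known about its entanglement. Vera et al. computed the concurrence in a one-photon truncation [6]. Quesada, Vinck-Posada and Rodríguez wrote the partial transpose in blocks and found numerically a region of stationary entanglement [7]. Quesada and Sanpera then showed that states with the symmetry of this model can be entangled while having a positive partial transpose (PPT) [8]. A vanishing negativity therefore does not decide the question. An exact criterion is known for the two-qubit analogue [9], where PPT implies separability. We know of none for a qubit and an oscillator.

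Here we give a necessary and sufficient criterion for all values of the coupling, the pumping rate and the leakage rate. Section 2 presents the model, a separability test and the stationary equations. Section 3 states and proves the theorem and applies it to the three-photon state. Section 4 concludes.

## 2. Theoretical Model

### 2.1 Hamiltonian and master equation

As in [2], we take the resonant Jaynes–Cummings Hamiltonian ($\hbar=1$),

$$H=\omega N+g(a^\dagger\sigma+a\sigma^\dagger),\qquad N=a^\dagger a+\sigma^\dagger\sigma,\qquad \sigma=|g\rangle\langle e|,$$

and the master equation

$$\dot\rho=i[\rho,H]+P\,\mathcal D[\sigma^\dagger]\rho+\kappa\,\mathcal D[a]\rho. \tag{1}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $g,P,\kappa>0$. The initial state is arbitrary. The one used in [2] is

$$(\cos\theta|g\rangle+\sin\theta|e\rangle)\big(\beta|0\rangle+\sqrt{1-|\beta|^2}\,|3\rangle\big). \tag{2}$$

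### 2.2 Entanglement criteria

A state is separable if it lies in the trace-norm closure of the mixtures of product states. A state commuting with $N$ is specified by

$$G_n=\langle g,n|\rho|g,n\rangle,\qquad E_n=\langle e,n|\rho|e,n\rangle,\qquad c_n=\langle g,n|\rho|e,n-1\rangle .$$

Positivity requires $|c_n|^2\le E_{n-1}G_n$. The state is PPT if and only if $|c_n|^2\le G_{n-1}E_n$ for all $n\ge1$ [7,8]. Separable states are PPT [10], and the negativity [11] is

$$\mathcal N=\frac12\sum_{n\ge1}\max\Big\{0,\sqrt{(G_{n-1}-E_n)^2+4|c_n|^2}-G_{n-1}-E_n\Big\}. \tag{3}$$

We need a sufficient condition for separability that remains valid when the first PPT inequality is an equality. Matching a symmetric state to phase-averaged product states is a known method (see, e.g., [12]). We use it with Gaussian weights.

**Lemma 1.** *Let $\rho$ commute with $N$ and have positive populations, and put $s_n=G_n/E_n$. Suppose that*

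$$|c_1|^2\le G_0E_1,\qquad s_1\ge2s_0,$$

*and that for all $n\ge2$*

$$|c_n|^2\le\tfrac12E_{n-1}G_n,\qquad \tfrac12\le s_n/s_{n-1}\le2 .$$

*Then $\rho$ is separable.*

*Proof.* Let $v=\ln2$, and let $f_m$ be the normal density with mean $m$ and variance $v$. For $n\ge1$ set $m_n=\ln s_n-v/2$ and $w_n=E_n$. Set $m_0=m_1-v$ and $w_0=2G_0/s_1\le E_0$. Then $w_ne^{m_n+v/2}=G_n$ for all $n\ge0$.

Consider the product vectors

$$|\Psi_{\xi,\phi}\rangle=\big(e^{\xi/2}|g\rangle+e^{i\phi}|e\rangle\big)\otimes\sum_n e^{in\phi}\sqrt{w_nf_{m_n}(\xi)}\,|n\rangle ,$$

and the separable operator

$$\tilde\rho=\int_{\mathbb R}d\xi\int_0^{2\pi}\frac{d\phi}{2\pi}\,|\Psi_{\xi,\phi}\rangle\langle\Psi_{\xi,\phi}| .$$

It commutes with $N$, and its populations are $G_n$ and $w_n$. With $d_n=m_n-m_{n-1}$, a Gaussian integral gives its coherences:

$$\tilde c_n^{\,2}=w_{n-1}w_n\Big(\int e^{\xi/2}\sqrt{f_{m_{n-1}}f_{m_n}}\,d\xi\Big)^2=w_{n-1}G_n\,e^{-(d_n+v)^2/4v}.$$

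For $n=1$ we have $d_1=v$, so $\tilde c_1^{\,2}=G_0E_1$. For $n\ge2$ we have $|d_n|\le v$, so $\tilde c_n^{\,2}\ge E_{n-1}G_n/2$. Hence $|c_n|\le\tilde c_n$ for all $n$.

Choose independent random phases $\chi_n$ such that $e^{i\chi_n}$ has mean $c_n/\tilde c_n$. Apply the local unitary $|n\rangle\mapsto e^{i(\chi_1+\dots+\chi_n)}|n\rangle$ to $\tilde\rho$ and average. This preserves the populations and replaces $\tilde c_n$ by $c_n$. Adding $(E_0-w_0)|e,0\rangle\langle e,0|$ gives $\rho$. ∎

### 2.3 The stationary state

Uniqueness of the stationary state is discussed in [5]. For completeness we prove relaxation by the standard Doeblin argument.

**Lemma 2.** *Every solution of (1) converges in trace norm to the same state $\rho_\infty$, which commutes with $N$.*

*Proof.* The evolution contracts the trace norm, so it suffices to treat initial states with bounded $N$. These satisfy $d\langle N\rangle/dt\le P+\kappa-\kappa\langle N\rangle$, and hence $\langle N\rangle\le C$ at all times for some $C$.

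Expand the evolution in quantum jumps. A unit vector with $j$ excitations has positive probability of undergoing exactly $j$ losses and no pump event in unit time, ending in $|g,0\rangle$. Indeed, the only excited eigenvector of $N$ annihilated by $a$ is $|e,0\rangle$, and the coupling moves it. By compactness this probability is at least some $\varepsilon_M>0$ for all $j\le M$.

The part $\rho^{(k)}$ of $\rho$ that connects $j$ and $j+k$ excitations evolves autonomously.

For $k=0$, let $D$ be the difference of two solutions. Its positive and negative parts each have trace $\|D\|_1/2$, of which at most $C/M$ lies above level $M$. After unit time both dominate $\varepsilon_M(\|D\|_1/2-C/M)|g,0\rangle\langle g,0|$, which cancels in the difference. Therefore

$$\|D(t+1)\|_1\le\|D(t)\|_1-\varepsilon_M\big(\|D(t)\|_1-2C/M\big).$$

Since $M$ is arbitrary, $D\to0$ at a rate depending only on $C$. Comparing a solution with its time translates shows that $\rho^{(0)}(t)$ converges, and the limit is independent of the initial state.

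For $k>0$, expand each block in singular vectors $|\psi\rangle\langle\varphi|$, with $j$ and $j+k\le M$ excitations respectively. Histories with $j+k$ losses and no pump event annihilate $\psi$. By Cauchy–Schwarz, such a term has norm at most $\sqrt{1-\varepsilon_M}$ after unit time. The blocks with $j+k>M$ have total norm at most $\sqrt{C/M}$. Hence $\rho^{(k)}\to0$.

Thus all matrix elements converge to those of a normalized state, which implies convergence in trace norm. ∎

From now on all matrix elements refer to $\rho_\infty$. Put $p_n=G_n+E_n$ and $J_n=-2g\sqrt n\,\mathrm{Im}\,c_n$, with $J_0=0$. The real parts of the $c_n$ obey a closed homogeneous system. They vanish for the initial state $|g,0\rangle$, and hence in $\rho_\infty$. The other stationary equations are

$$\begin{aligned}
0&=-PG_n+J_n+\kappa[(n+1)G_{n+1}-nG_n],\\
0&=PG_n-J_{n+1}+\kappa[(n+1)E_{n+1}-nE_n],\\
0&=2g^2n(E_{n-1}-G_n)-\tfrac12[P+(2n-1)\kappa]J_n+\kappa nJ_{n+1}.
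\end{aligned}$$

The sum of the first two gives $J_n=\kappa np_n$. Introduce

$$r=\frac P\kappa,\qquad x=\frac{\kappa^2}{4g^2},\qquad b=xr=\frac{P\kappa}{4g^2},\qquad y=xr^2=\frac{P^2}{4g^2},$$

so that $xy=b^2$. Then $|c_n|^2=xnp_n^2$, and

$$rG_n=(n+1)G_{n+1}+nE_n\qquad(n\ge0), \tag{4}$$

$$E_{n-1}-G_n=x\big[(r+2n-1)p_n-2(n+1)p_{n+1}\big]\qquad(n\ge1). \tag{5}$$

All populations are positive. If $G_n=0$, then (4) gives $G_m=0$ for all $m>n$, and positivity gives $c_m=0$ and $p_m=0$. Equations (5) and (4) then propagate the zeros down to level $0$, which is impossible. So $G_n>0$ and $c_n\ne0$, and positivity gives $E_{n-1}>0$.

Define

$$z_n=\frac{E_n}{G_{n+1}},\qquad q_n=\frac{rG_n}{E_n}=n+\frac{n+1}{z_n}>n ,$$

where the second expression for $q_n$ is (4). Dividing (5) by $G_n$ gives

$$z_{n-1}=1+(2n-1)x+b\Big(\frac{4n-1}{q_n}-1\Big)+Y_n,\qquad Y_n=\frac y{q_n}\Big(1-\frac{2(q_n-n)}{q_{n+1}}\Big). \tag{6}$$

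This is the recurrence of [5] in different variables. We also need

$$Q_n=\frac{|c_n|^2}{E_{n-1}G_n}=\frac n{z_{n-1}}\Big(x+\frac{2b}{q_n}+\frac y{q_n^2}\Big). \tag{7}$$

Since $Q_n\le1$, we have $z_{n-1}\ge nx$. Together with (6) this gives

$$q_n\le n+1/x,\qquad z_n=2nx+O(1)\quad(n\to\infty). \tag{8}$$

## 3. Results and Discussion

### 3.1 The entanglement threshold

Write $q=q_1>1$. The first PPT inequality is $R\le1$, where

$$R=\frac{|c_1|^2}{G_0E_1}=qx+2b+\frac yq=\frac{(P+q\kappa)^2}{4g^2q}\ \ge\ 4b. \tag{9}$$

**Theorem.** *For every $P,\kappa>0$ there is a number $g_c(P,\kappa)$ such that the following are equivalent:*

1. *$\rho_\infty$ is separable;*
2. *$\rho_\infty$ is PPT;*
3. *$R\le1$;*
4. *$g\ge g_c$.*

*The number $g_c$ is the unique coupling at which $R=1$. It satisfies $g_c\ge\sqrt{P\kappa}$ and*

$$\frac P{\sqrt3}+3^{1/4}\kappa\ \le\ 2g_c\ \le\ \frac P{3^{1/4}}+\sqrt3\,\kappa . \tag{10}$$

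*As $P/\kappa\to0$, $\;g_c/\kappa\to3^{1/4}/2$. As $P/\kappa\to\infty$, $\;g_c/P\to1/(2\sqrt{y_*})$, where $y_*$ is the unique root in $(0,3]$ of*

$$\int_0^1\big[2-y(1-s^4)\big]\,e^{y(1+s^2)^2/8}\,ds=0. \tag{11}$$

A hand quadrature gives $y_*\approx2.82$, so at strong pumping the threshold is $P\approx3.36\,g$. No proof uses these decimal values.

The implications $1\Rightarrow2\Rightarrow3$ are immediate. Sections 3.2 and 3.3 confine the parameters for which $R\le1$. Section 3.4 proves $3\Rightarrow1$, Section 3.5 proves $3\Leftrightarrow4$, and Section 3.6 gives the limits.

### 3.2 A bound from the four-excitation block

**Lemma 3.** *If $y\ge2$, then $q\le K:=\max\{y,13/2\}$.*

*Proof.* Put

$$V_n=\frac{n!}{r^n}G_n,\qquad U_n=\frac{y\,(n-1)!}{r^n}E_{n-1},\qquad C_n=\frac{b\,n!}{r^n}p_n .$$

Positivity reads $C_n^2\le U_nV_n$. Equation (4), the definition of $p_n$, and equation (5) give, respectively,

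$$V_n=V_{n+1}+\frac nyU_{n+1},\qquad C_n=bV_n+U_{n+1},\qquad \frac nyU_n\ge V_n+C_n-2C_{n+1}.$$

In the last relation we dropped the positive term $(2n-1)C_n/r$.

Let $\alpha=(K-1)/2$, $\mu=\alpha-1$ and $\gamma=(\alpha y+2\mu)/3$. Since $y\ge2$ and $\alpha\ge2$, we have $\gamma\ge\alpha$. Using the three relations for $n=2$ and then for $n=3$,

$$\begin{aligned}
\frac{2\alpha}yU_2-V_2&\ge(\mu+\alpha b)V_2+\alpha U_3-2\alpha C_3\\
&\ge(\mu+\alpha b)V_3+\frac{3\gamma}yU_3-2\alpha C_3\\
&\ge\big[\mu+\gamma+(\gamma-\alpha)b\big]V_3+(\gamma-2\alpha)U_4-2\gamma C_4\\
&\ge(\mu+\gamma)V_4+\Big[\gamma-2\alpha+\frac{3(\mu+\gamma)}y\Big]U_4-2\gamma C_4 .
\end{aligned}$$

Since $C_4^2\le U_4V_4$ and $\mu+\gamma>0$, the last line is nonnegative provided that

$$(\mu+\gamma)\Big[\gamma-2\alpha+\frac{3(\mu+\gamma)}y\Big]-\gamma^2=\frac{\mu^2(2y+25)-\alpha y^2}{3y}\ge0 .$$

The function $y^2/(2y+25)$ is increasing and $y\le K$, so it suffices to check this at $y=K$. There the numerator equals $\frac34(5K^2-44K+75)$, which is positive for $K\ge13/2$.

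Hence $q=1+yV_2/U_2\le1+2\alpha=K$. ∎

Suppose now that $R\le1$. By (9), $b\le1/4$ and $y\le q(1-2b)<q$. If $y\ge2$, Lemma 3 then forces $K=13/2$. Therefore

$$b\le\tfrac14,\qquad y\le\tfrac{13}2(1-2b). \tag{12}$$

For $y<2$ the second inequality follows directly from the first.

### 3.3 Inversion of the excitation manifolds

The inequality $z_n>1$ is stated in [5]. The last term of (6) has no evident sign, so we prove the version we need. Let

$$\ell_n=(2n-1)x+\beta_nb,\qquad \beta_n=\frac{2n-2}{2n+1}.$$

**Lemma 4.** *Under (12), $Y_n\ge0$ and $z_{n-1}\ge1+\ell_n$ for all $n\ge2$. In particular, $q_n<2n+1$ for all $n\ge1$.*

*Proof.* We use downward induction on the two statements

$$(A_m)\quad z_m\ge1+\ell_{m+1},\qquad\qquad (B_m)\quad q_m\ge\frac{2m}{1+\ell_m}.$$

Both hold for large $m$. For $(B_m)$, note that eventually $\ell_m\ge1$. For $(A_m)$, equation (8) shows that eventually $Y_n\ge0$ and $q_n\le2n+1$, and (6) applies.

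*Step 1: $(A_n)$ and $(B_{n+1})$ imply $Y_n\ge0$ and $(A_{n-1})$.* They give

$$2(q_n-n)\le\frac{2(n+1)}{1+\ell_{n+1}}\le q_{n+1},$$

so $Y_n\ge0$. Also $q_n\le2n+1$, so the coefficient of $b$ in (6) is at least $\beta_n$.

*Step 2: for $n\ge4$, $(B_n)$ and $(A_{n+1})$ imply $(B_{n-1})$.* From $q_{n+1}\le2n+3$ we obtain

$$Y_n\le\frac y{2n+3}\Big(\frac{4n+3}{q_n}-2\Big). \tag{13}$$

Inserting this and $(B_n)$ in (6) gives

$$z_{n-1}-1\le(2n-1)x+b\,\frac{2n-1+(4n-1)\ell_n}{2n}+y\,\frac{3+(4n+3)\ell_n}{2n(2n+3)} .$$

Expand $\ell_n$, and use $xy=b^2\le b/4$ and $bx\le x/4$. The result is

$$z_{n-1}-1\le\frac32(2n-1)x+\Big(2-\frac3{2n+1}\Big)b+\frac{y(h_0+h_1b)}{n-1}, \tag{14}$$

where

$$h_0=\frac{3(n-1)}{2n(2n+3)},\qquad h_1=\frac{(n-1)(4n+3)\beta_n}{2n(2n+3)} .$$

Since $(1+2\ell)(1-\ell)\le1+\ell$, statement $(B_{n-1})$ follows once $z_{n-1}-1$ is at most

$$\frac{1+2n\ell_{n-1}}{n-1}=\frac{2n(2n-3)}{n-1}x+\Big(2-\frac{2n+2}{(n-1)(2n-1)}\Big)b+\frac1{n-1}.$$

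For $n\ge4$ the coefficient of $x$ here exceeds that in (14). It remains to show

$$y(h_0+h_1b)+h_2b\le1,\qquad h_2=\frac{2n+2}{2n-1}-\frac{3(n-1)}{2n+1}.$$

Both $h_0$ and $h_2$ decrease for $n\ge4$, so $h_0\le9/88$ and $h_2\le3/7$. Also $(4n+3)\beta_n\le4n-3$, which gives $h_1\le1-4h_0$. By (12),

$$y(h_0+h_1b)+h_2b\le\frac{13}{176}(1-2b)(9+52b)+\frac3{28}\le\frac{39}{44}+\frac3{28}<1 ,$$

where we used $(1-2b)(9+52b)<12$.

The two steps give $(A_m)$ and $(B_m)$ for all $m\ge3$. Step 1 with $n=3$ and then $n=2$ finishes the proof. ∎

### 3.4 Separability when $R\le1$

Assume $R\le1$. Lemma 4 applies and gives $1<q<3$, so

$$qx+2b+\frac yq\le1,\qquad\text{and hence}\qquad x+2b+\frac y3\le1. \tag{15}$$

From (6), with $q_n>n$ and $Y_n\le y/q_n$,

$$z_1\le1+3x+\tfrac52b+\tfrac12y,\qquad z_2\le1+5x+\tfrac83b+\tfrac13y. \tag{16}$$

We verify the hypotheses of Lemma 1, with $s_n=q_n/r$, after a preliminary step (a).

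**(a) If $q>2$, then $q_2>3$.** Suppose that $q>2$ and $q_2\le3$. Then (6) gives $2>z_1\ge1+3x+\frac43b$. Also $2x+2b+y/3\le1$ by (15). Adding these two inequalities and using (16) gives $z_2<3$. This means $q_2>3$, a contradiction.

**(b) $Q_n<1/2$ for $n\ge2$.** Equations (6) and (7) give

$$z_{n-1}(1-2Q_n)=1-x-b\Big(1+\frac1{q_n}\Big)-yk_n,$$

where

$$k_n=\frac{2n}{q_n^2}-\frac{Y_n}y=\frac1{q_n}+\frac{2(q_n-n)}{q_n}\Big(\frac1{q_{n+1}}-\frac1{q_n}\Big).$$

By (15) it suffices to show $k_n\le1/q$. There are three cases.

- *$q_n\le n+1$.* Then $q_n<q_{n+1}$, so $k_n\le1/q_n$. For $n\ge3$ we have $q_n>3>q$. For $n=2$, step (a) gives $q\le2<q_2$.
- *$q_n^2\ge6n$.* Then $Y_n\ge0$ gives $k_n\le1/3$.
- *$n+1<q_n<\sqrt{6n}$.* This occurs only for $n=2,3$. From $q_{n+1}>n+1$,
$$k_n\le\frac{2q_n^2-(3n+1)q_n+2n(n+1)}{(n+1)q_n^2}.$$
The right side is at most $1/3$ for $3\le q_2\le4$ and for $3\le q_3\le12$. These intervals cover the remaining values.

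**(c) $1/2\le q_n/q_{n-1}\le2$ for $n\ge2$.** The lower bound follows from $q_n>n$ and $q_{n-1}<2n-1$.

For the upper bound put $u=2n+1-q_n>0$. If $u\ge3$, then $q_n\le2n-2<2q_{n-1}$. If $u<3$, the claim is equivalent to

$$(3-u)(z_{n-1}-1)\le2n-3+u .$$

Lemma 4 gives

$$(2n-1)x\le z_n-1=\frac u{n+1-u}\le\frac u{3-u}.$$

By (6) and (13), it therefore suffices that

$$\frac{3-u}{2n+1-u}\Big[(2n-2+u)\,b+\frac{1+2u}{2n+3}\,y\Big]\le2n-3 .$$

Since $2b+y/3\le1$, we need only check $(b,y)=(\frac12,0)$ and $(b,y)=(0,3)$. For $n=2$ these cases reduce to $u^2-3u+4\ge0$ and $3u^2-11u+13\ge0$, which hold for all $u$. For $n\ge3$ the left side is at most $21/8$ in the first case and at most $1$ in the second.

**(d) $q_1\ge2q_0$.** Since $q_0=1/z_0$, we must show that

$$qz_0=q+qx+(3-q)b+y\Big(1-\frac{2(q-1)}{q_2}\Big)\ge2 .$$

If $q>2$, step (a) and $y\le3$ bound the last term below by $\min\{0,5-2q\}$. Then $qz_0\ge\min\{q,5-q\}\ge2$.

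If $q\le2$, the last term is nonnegative. In this case (15) gives $y/2\le1-x-2b$, and (16) gives

$$2+2(2-q)\le\frac2{q-1}=z_1\le2+2x+\frac b2 .$$

Hence $2-q\le x+b/4\le qx+(3-q)b$, as required.

Lemma 1 now shows that $\rho_\infty$ is separable. This proves $3\Rightarrow1$.

We record one more consequence. If $q\le2$, then (15) and (16) give $z_1\le1+3/q$. Since $q=1+2/z_1$, this means $q^2\ge3$. Thus

$$R\le1\quad\Longrightarrow\quad\sqrt3\le q<3. \tag{17}$$

### 3.5 Uniqueness of the critical coupling

Fix $r$, and let $I=(0,x_0]$ be the set of $x$ for which $4b\le1$ and $x+2b+y/3\le1$. We have shown that $R>1$ outside $I$. On $I$, condition (12) holds, so Lemma 4 applies.

Regard the right side of (6) as a function $Z$ of $\ln x$, $\ln z_n$ and $\ln z_{n+1}$, for $x\in I$ and $z_n,z_{n+1}\ge1$. Then $\partial Z/\partial\ln x=Z-1$. Using $(q_n-n)/q_n^2\le1/(4n)$ and $n<q_n\le2n+1$, and the same bounds at level $n+1$,

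$$\Big|\frac{\partial Z}{\partial\ln z_n}\Big|=\frac{q_n-n}{q_n^2}\Big[(4n-1)b+y\Big(1+\frac{2n}{q_{n+1}}\Big)\Big]\le b+\frac{(3n+1)\,y}{4n(n+1)},$$

$$\Big|\frac{\partial Z}{\partial\ln z_{n+1}}\Big|=\frac{2y(q_n-n)(q_{n+1}-n-1)}{q_nq_{n+1}^2}\le\frac y{4n+2}.$$

Since $2b+y/3\le1$, the sum of these two derivatives is at most $\Lambda_n$, where $\Lambda_2=6/5$ and $\Lambda_n=6/7$ for $n\ge3$.

Take $x<x'$ in $I$, and put $L=\ln(x'/x)$ and $\delta_n=|\ln z_n'-\ln z_n|$. Integrate the derivative of $\ln\max\{1,Z\}$ along the straight segment between the two solutions. Where $Z>1$, the derivative is bounded by the convex combination

$$(1-Z^{-1})\,L+Z^{-1}\Lambda_n\max\{\delta_n,\delta_{n+1}\}.$$

Elsewhere it vanishes. Hence

$$\delta_{n-1}\le\max\{L,\ \Lambda_n\delta_n,\ \Lambda_n\delta_{n+1}\}\qquad(n\ge2). \tag{18}$$

By (8) the $\delta_n$ are bounded. Taking the supremum gives $\delta_n\le L$ for $n\ge2$, and then $\delta_1\le6L/5$.

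Now $|d\ln q/d\ln z_1|=2/(2+z_1)\le2/3$, so $\ln q$ changes by at most $4L/5$. Moreover,

$$\ln R=\ln x+\ln\frac{(q+r)^2}q ,$$

and the last term has derivative $(q-r)/(q+r)\in(-1,1)$ with respect to $\ln q$. Therefore

$$\tfrac15L\le\ln R(x')-\ln R(x)\le\tfrac95L .$$

So $R$ is continuous and strictly increasing on $I$. It tends to $0$ as $x\to0$, and

$$R(x_0)\ge\max\{4b,\ x+2b+y/3\}=1 .$$

There is consequently a unique $x_c$ with $R=1$, and $R\le1$ exactly when $x\le x_c$. This proves $3\Leftrightarrow4$, with $g_c=\kappa/(2\sqrt{x_c})$.

At the threshold, $2g_c=P/\sqrt q+\sqrt q\,\kappa$. This gives $g_c\ge\sqrt{P\kappa}$, and with (17) it gives (10).

The same estimate makes $g_c$ computable. For $x\in I$, start from $z_M=z_{M+1}=1$ and iterate (6) downward, replacing any value below $1$ by $1$. By (8), and (18) with $L=0$, the error in $\ln z_1$ is $O\big((6/7)^{M/2}\ln M\big)$.

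### 3.6 Weak and strong pumping

**Weak pumping.** Let $r\to0$ along the critical curve. Since $x\le1$, both $b$ and $y$ tend to zero. Lemma 4 and (16) give $z_1=1+3x+o(1)$. The equation $R=1$ becomes

$$x\Big(1+\frac2{1+3x}\Big)=1+o(1).$$

Thus $x\to1/\sqrt3$, that is, $g_c/\kappa\to3^{1/4}/2$.

**Strong pumping.** Let $r\to\infty$ along the critical curve. Since $y\le3$, both $x$ and $b$ tend to zero. For $n\ge2$,

$$1\le z_{n-1}\le1+(2n-1)x+3b+y/n .$$

Every subsequential limit is therefore a bounded solution, with $z_n\ge1$ for $n\ge1$, of (6) at $x=b=0$. It also satisfies $y=q$.

The estimate (18) holds for this limiting recurrence, with $y\in(0,3]$ as the parameter. It shows that such a solution is unique for each $y$, and that $y/q$ increases strictly with $y$.

The solution is explicit. Let

$$\epsilon_n=\int_0^{1/2}\frac{\lambda^n\,e^{y(1-\lambda)^2/2}}{\sqrt{1/2-\lambda}}\,d\lambda,\qquad W_n=\sum_{k\ge n}k\,\epsilon_k .$$

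Integrating the derivative of $\lambda^n\sqrt{1/2-\lambda}\;e^{y(1-\lambda)^2/2}$ over $[0,\frac12]$ gives, for $n\ge1$,

$$n\epsilon_{n-1}-(2n+1)\epsilon_n=y(\epsilon_n-3\epsilon_{n+1}+2\epsilon_{n+2}).$$

Summing from $n$ to infinity gives

$$n\epsilon_{n-1}=W_n+y(\epsilon_n-2\epsilon_{n+1}).$$

Hence $q_n=W_n/\epsilon_n$ and $z_{n-1}=n\epsilon_{n-1}/W_n$ solve (6) at $x=b=0$. They satisfy $1\le z_{n-1}\le1+y/n$, the lower bound because $\epsilon_n\ge2\epsilon_{n+1}$.

The condition $y=q$ becomes $\epsilon_0=2y(\epsilon_1-\epsilon_2)$. The substitution $\lambda=(1-s^2)/2$ turns this into (11). This completes the proof of the theorem. ∎

### 3.7 Long-time entanglement of the three-photon state

**Corollary.** *For every initial state, in particular (2) with any $\theta$ and $\beta$, the following hold.*

1. *If $g<g_c$, the negativity converges to the strictly positive value (3) of $\rho_\infty$. The state is entangled at all sufficiently late times.*
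2. *If $g\ge g_c$, the negativity and the trace distance to the separable states both tend to zero.*
3. *If $g>g_c$, then for each $M$ there is a finite time after which the projection of $\rho(t)$ onto at most $M$ photons is always separable.*

*Proof.* Partial transposition of a qubit is continuous in trace norm. The first two statements thus follow from Lemma 2 and the theorem.

For the third, $R<1$ and $Q_n<1/2$ hold strictly. We may therefore multiply $c_1,\dots,c_M$ by some factor $1+\eta>1$ and still apply Lemma 1. The projected stationary state is then a mixture of a separable operator and its own diagonal part, with positive weight on the latter. That diagonal part dominates a positive multiple of the identity. In finite dimension the identity is an interior point of the separable cone [13], so the projected stationary state is an interior point too. Lemma 2 concludes the proof. ∎

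In the entangled phase the entanglement is already present in the two-qubit subspace with zero or one photon. It is therefore distillable [14].

The rates quoted in [2] are $g=10$, $P\le3$ and $\kappa\le6$, in common units. For these, (10) gives $g_c<6.4$. Whenever both rates are positive, the limiting negativity is then exactly zero and the limiting state is separable.

On the other hand, (10) shows that a coupling $g\le3^{1/4}\kappa/2$ gives stationary entanglement at every pumping rate. So does any coupling once $P\ge2\sqrt3\,g$. The environment thus removes the entanglement in the long run only when the coupling is large compared with both rates.

## 4. Conclusions

We have classified the stationary entanglement of the pumped and damped Jaynes–Cummings model (1) for all values of its three rates. One inequality, involving only the zero- and one-photon sectors, decides the separability of the full infinite-dimensional state. That inequality defines a single critical coupling. Below it the stationary entanglement is distillable, and at or above it the state is an explicit mixture of product states.

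The theorem concerns exact resonance, without spontaneous emission into other modes or pure dephasing. For $g>g_c$ we proved permanent disentanglement in finite time within every finite range of photon numbers. We have not shown that one finite time suffices for all photon numbers at once.
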